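\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\mR{\mathbb{R}}
\def\eps{\varepsilon}
\def\tE{\tilde{E}}
\def\oW{\overline{W}}
\def\oG{\overline{G}}
\def\be{\mathbf{e}}

\begin{document}

\title{Long-run investment in\\ fractional stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the optimal certainty equivalent of a power utility investor grows with the horizon $T$ when log-volatility is a Gaussian moving average, allowing for leverage and for mean-reverting prices. Under short memory, which includes rough volatility, a positive growth rate exists. Under long memory the rate in general jumps at logarithmic utility, and without mean reversion it is zero. In the last case we find the exact asymptotics, of order $T^{2-2H}(\ln T)^2$, and an explicit portfolio that attains them.
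\end{abstract}

\section{Introduction}

Consider an asset whose discounted price follows
\begin{equation}\label{intro}
dS_t=(\mu-\lambda\ln S_t)S_t\,dt+V_tS_t\,d\oW_t,\qquad V_t=\exp(Y_t).
\end{equation}
Here $\lambda=0$ gives the usual model of a stock and $\lambda>0$ that of a mean-reverting commodity \cite{schwartz}. An investor with relative risk aversion $\gamma>1$ ranks terminal wealths $X_T$ by their log-certainty equivalent $(1-\gamma)^{-1}\ln E[X_T^{1-\gamma}]$. Let $\cC_T$ be the best value that trading can achieve. Our subject is the behaviour of $\cC_T$ as $T\to\infty$.

For markets driven by diffusion factors this is a classical problem of risk-sensitive control. Under suitable conditions $\cC_T/T$ converges, and an ergodic Bellman equation yields both the limit and a long-run optimal portfolio, see \cite{bp,fs,kn,guarob}.

In fractional models one has instead
\begin{equation}\label{ma}
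Y_t=\int_{-\infty}^tK(t-s)\,dB_s,
\end{equation}
where the Brownian motion $B$ is correlated with $\oW$. The standard choice is a fractional Ornstein--Uhlenbeck process, with Hurst index $H>1/2$ in \cite{cr} and $H<1/2$ in \cite{gjr}. No finite-dimensional Bellman equation is then available. Portfolio problems have been solved on a finite horizon in affine and quadratic Volterra models \cite{bd,hw,amp}, and by expansion when the factor is slow or fast \cite{fh1,fh2}. Long horizons were considered for Gaussian returns with memory \cite{in} and for fractional prices with trading costs \cite{gnr}.

Gerencs\'er and R\'asonyi \cite{gr} proved that mean-reverting models such as \eqref{intro}, \eqref{ma} converge to an invariant measure. Their stated purpose was to prepare the study of long-term investment, in particular by risk-sensitive control. To our knowledge the investment problem itself has remained open for these models, with or without mean reversion.

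We treat it for several assets with a common volatility factor. The answer depends on the tail of $K$.
\begin{itemize}
\item Under short memory ($H\leq1/2$) the limit of $\cC_T/T$ exists and is positive. As $\gamma\downarrow1$ it tends to the log-optimal growth rate, which is an average under the invariant measure.
\item Under long memory ($H>1/2$) the invariant measure in general gives the wrong answer. However close $\gamma$ is to $1$, the investor can secure no more than the log-optimal rate at the \emph{least favourable} mean level of volatility. This bound is sharp as $\gamma\downarrow1$.
\item Under long memory and $\lambda=0$ the growth rate is zero, and $\cC_T\sim\mathrm{const}\cdot T^{2-2H}(\ln T)^2$ with an explicit constant. Merton's myopic portfolio plus an explicit hedging term attains this asymptotic value. If $B$ and $\oW$ are correlated, the myopic portfolio alone does not.
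\end{itemize}
The same estimates show that, under long memory, long-dated implied volatility vanishes like $T^{1/2-H}\ln T$. Large-time results for other fractional pricing models are in \cite{fz,gjrs}.

We write $\cC_T$ as a minimum over worst-case scenarios, penalized by entropy. This representation is classical \cite{boue,ks,kn}. Short memory is handled by cutting pieces out of a nearly optimal scenario and gluing independent copies of them together, in the spirit of block arguments for large deviations \cite{dv}. The new difficulty is that entropy does not control $V$ or $1/V$; we overcome it by conditioning and by rescaling prices. Under long memory the level of $Y$ can be moved at a cost of order $T^{2-2H}$. The same mechanism is behind entropic repulsion and the persistence of strongly correlated Gaussian processes \cite{bdz,dm}.

Section \ref{res} contains the statements. Section \ref{scen} introduces scenarios and the gluing construction. The proofs are completed in Section \ref{proofs}.

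\section{Results}\label{res}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, $^*$ for transposition, and $K*u(t):=\int_0^tK(t-s)u_s\,ds$. The letter $C$ denotes constants that may change from line to line.

Fix $d\geq1$. Let $N=(B,W)$ be a standard Brownian motion in $\mR\times\mR^d$, with its completed natural filtration. Fix $\rho\in\mR^d$ with $|\rho|<1$. Let $\Pi:=(\rho,\sqrt{I-\rho\rho^*})$, a $d\times(1+d)$ matrix with $\Pi\Pi^*=I$, and let $\oW:=\Pi N$. The volatility is
$$
V_t:=e^{Y_t},\qquad Y_t:=y(t)+\int_0^tK(t-s)\,dB_s,
$$
where the deterministic curve $y$ records the influence of the past.

\begin{assumption}\label{kernel}
We have $0<\sigma^2:=\int_0^\infty K^2(t)\,dt<\infty$, and $\int_0^tK(t-s)\,dB_s$ has continuous paths. There are $c\geq0$ and $\delta,\kappa\in(0,1/2)$ such that $K_1(t):=K(t)-ct^{\delta-1}$ is twice continuously differentiable on $[1,\infty)$, with
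$$
|K_1(t)|+|K_1'(t)|+|K_1''(t)|\leq Ct^{-1-\kappa},\qquad t\geq1.
$$
The curve $y$ is continuous on $\mR_+$ and continuously differentiable on $[1,\infty)$, and $y(t),y'(t)\to0$ as $t\to\infty$.
\end{assumption}

This assumption is in force throughout. We speak of \emph{short memory} if $c=0$ and of \emph{long memory} if $c>0$. Note that $K_1\in L^1(\mR_+)$. The roughness of $Y$ plays no role.

\begin{example}\label{fou}{\rm
The fractional Ornstein--Uhlenbeck process corresponds to
$$
K(t)=\nu\Big(t^{H-1/2}-k\int_0^te^{-k(t-s)}s^{H-1/2}\,ds\Big),\qquad \nu,k>0,\ H\in(0,1).
$$
It has short memory for $H\leq1/2$. For $H>1/2$ it has long memory, with $\delta=H-1/2$ and $c=\nu\delta/k$.}
\end{example}

\begin{remark}{\rm
Conditioning the stationary process \eqref{ma} on its past gives $y(t)=\int_{-\infty}^0K(t-s)\,dB_s$. Almost every such curve is admissible. Indeed, $y(t)$, $y'(t)$, $y''(t)$ are centred Gaussian with polynomially decaying variances, so Sobolev's inequality on unit intervals and the Borel--Cantelli lemma give $y,y'\to0$.}
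\end{remark}

Let $\Sigma$ be an invertible $d\times d$ matrix, $\mu\in\mR^d$ and $\lambda\geq0$. If $\lambda=0$ we assume $\mu\neq0$. The prices $S^i=\exp(L^i)$ start from constants and satisfy
$$
dS^i_t/S^i_t=(\mu-\lambda L_t)^i\,dt+V_t(\Sigma\,d\oW_t)^i,\qquad i=1,\ldots,d.
$$
Put $M_t:=\Sigma^{-1}(\mu-\lambda L_t)$ and $\beta:=\frac12\Sigma^{-1}\mathrm{diag}(\Sigma\Sigma^*)\in\mR^d\setminus\{0\}$. The market price of risk is $\theta_t:=M_t/V_t$, and
\begin{equation}\label{em}
dM_t=-\lambda(M_t-\beta V_t^2)\,dt-\lambda V_t\,d\oW_t .
\end{equation}
For $\lambda=0$ the vector $M$ is a non-zero constant.

A \emph{portfolio} is a predictable $\mR^d$-valued process $\psi$ with locally square-integrable paths. The fractions of wealth held in the assets are $(V_t\Sigma^*)^{-1}\psi_t$, and the wealth is
$$
X^\psi_T=\exp\Big(\int_0^T\langle\psi_t,\theta_t\,dt+d\oW_t\rangle-\frac12\int_0^T|\psi_t|^2dt\Big).
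$$
For $\gamma>1$ we write $a:=\gamma-1$ and
$$
\cC_T(\psi):=-\frac1a\ln E[(X^\psi_T)^{-a}],\qquad \cC_T:=\sup_\psi\cC_T(\psi).
$$
Let $\Lambda^-(\gamma)$ and $\Lambda^+(\gamma)$ be the lower and upper limits of $\cC_T/T$ as $T\to\infty$.

Next we define the log-optimal growth rate $g(m)$ of the stationary market in which the log-volatility has mean $m$. Extend $N$ to negative times and let $\oG_t:=\int_{-\infty}^tK(t-s)\,dB_s$. For $\lambda=0$ put $g(m):=\frac12|M|^2E[e^{-2\oG_0-2m}]$. For $\lambda>0$ put $g(m):=\frac12E|\Theta_0+e^m\Theta_1|^2$, where
$$
\Theta_0:=-\lambda e^{-\oG_0}\int_{-\infty}^0e^{\lambda s+\oG_s}\,d\oW_s,\qquad
\Theta_1:=\lambda\beta e^{-\oG_0}\int_{-\infty}^0e^{\lambda s+2\oG_s}\,ds.
$$
In the latter case $g(0)$ is the mean of $|\theta|^2/2$ under the invariant measure of \cite{gr}. Also $\inf_mg(m)>0$ in that case, because, given $B$, the vector $\Theta_1$ is known and $\Theta_0$ is a non-degenerate Gaussian. For every $\lambda$ and either kind of memory,
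$$
\frac1T\sup_\psi E\ln X_T^\psi=\frac1{2T}E\int_0^T|\theta_t|^2dt\to g(0),
$$
see \eqref{level} below.

\begin{theorem}\label{short}
Let $c=0$ and $\gamma>1$. Then $\Lambda(\gamma):=\lim_{T\to\infty}\cC_T/T$ exists, lies in $(0,g(0)]$, and does not depend on $y$ or on the initial prices. There is a single portfolio $\psi$ with $\cC_T(\psi)/T\to\Lambda(\gamma)$.
\end{theorem}

\begin{theorem}\label{jump}
Let $g_*:=g(0)$ if $c=0$ and $g_*:=\inf_{m\in\mR}g(m)$ if $c>0$. Then $\Lambda^+(\gamma)\leq g_*$ for all $\gamma>1$, and
$$
\lim_{\gamma\downarrow1}\Lambda^-(\gamma)=\lim_{\gamma\downarrow1}\Lambda^+(\gamma)=g_*.
$$
Moreover, $\Lambda^-(\gamma)>0$ for all $\gamma>1$, unless $c>0$ and $\lambda=0$.
\end{theorem}

Under long memory the rate thus jumps at $\gamma=1$, except when $g$ happens to be minimal at $m=0$. This exception cannot occur if $\lambda=0$ or $\rho=0$, since $g$ is then strictly monotone.

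In the case $c>0$, $\lambda=0$ we have $g_*=0$, and we can solve the problem at the correct order. For $c>0$ define
$$
A:=\frac{\sin\pi\delta}{\pi c},\qquad f(t):=A\delta\,\frac{\ln(t+2)}{(t+2)^{\delta}},\qquad
\cE_T:=\int_0^Tf^2(t)\,dt\sim\frac{A^2\delta^2}{1-2\delta}\,T^{1-2\delta}(\ln T)^2 .
$$
When also $\lambda=0$, define
$$
\rho_-:=\frac{\max\{-\langle\rho,M\rangle,0\}}{|M|},\qquad
\varrho:=|\rho|^2-e^{-\sigma^2}\rho_-^2,\qquad q:=\frac{\gamma}{\gamma-a\varrho}.
$$

\begin{theorem}\label{long}
Let $c>0$, $\lambda=0$ and $\gamma>1$. Then, as $T\to\infty$,
$$
\cC_T\sim\cC_T(\psi^\star)\sim\frac{q\,\cE_T}{2(\gamma-1)},\qquad\mbox{where}\quad
\psi^\star_t:=\frac{\theta_t+qf(t)\rho}{\gamma}.
$$
The myopic portfolio satisfies $\limsup_{T\to\infty}\cC_T(\theta/\gamma)/\cC_T\leq1/q$, and $q>1$ whenever $\rho\neq0$.
\end{theorem}

The portfolio $\psi^\star$ depends neither on the horizon nor on past volatility. For Example \ref{fou} with $H>1/2$, the theorem reads
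$$
\cC_T\sim\frac{q\,k^2\cos^2(\pi H)}{4\pi^2\nu^2(1-H)(\gamma-1)}\,T^{2-2H}(\ln T)^2.
$$

The last result concerns the pricing model $d=1$, $\mu=\lambda=0$, $S_0=1$. Here $\mu=0$ is allowed.

\begin{corollary}\label{iv}
Let $c>0$. For every fixed strike and every $\rho\in(-1,1)$, the Black--Scholes implied volatility of the put with maturity $T$ satisfies
$$
\sigma_{\rm imp}(T)\sim\frac{2A\delta}{\sqrt{1-2\delta}}\,\frac{\ln T}{T^{\delta}},\qquad T\to\infty.
$$
\end{corollary}

\begin{remark}{\rm
Two questions are not settled here. For $c>0$ and $\lambda>0$ we do not prove that $\Lambda^-(\gamma)=\Lambda^+(\gamma)$ at a fixed $\gamma$. For $c=0$ we do not obtain the optimal portfolio in closed form.}
\end{remark}

\section{Scenario constructions}\label{scen}

\subsection{Worst-case scenarios}

\begin{definition}
A \emph{scenario} on $[0,T]$ consists of a filtered probability space, with probability $\tilde P$ and expectation $\tE$, a Brownian motion $\tilde N=(\tilde B,\tilde W)$ in $\mR^{1+d}$ on it, and a progressive process $u$ with $\|u\|<\infty$, where $\|x\|^2:=\tE\int_0^T|x_t|^2dt$. Its driving noise is $N:=\tilde N+\int_0^\cdot u_t\,dt$.
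\end{definition}

Let $\cH$ denote relative entropy. We use two standard consequences of Girsanov's theorem, see \cite{lehec,leonard}.
\begin{itemize}
\item[(E1)] In any scenario, the law of $N$ has entropy at most $\|u\|^2/2$ relative to Wiener measure.
\item[(E2)] Let $\tilde N$ be a Brownian motion under $R$, and let $\cH(R'|R)<\infty$. Then there is a progressive $u'$ such that $\tilde N-\int_0^\cdot u'_t\,dt$ is a Brownian motion under $R'$ and $\frac12E_{R'}\int_0^T|u'_t|^2dt\leq\cH(R'|R)$.
\end{itemize}
By (E1), the functionals $Y,M,\theta,X^\psi$ of $N$ are defined in each scenario, and they satisfy the same equations there. If $u^B$ is the first coordinate of $u$, then
\begin{equation}\label{split}
Y=G+h,\qquad G_t:=\int_0^tK(t-s)\,d\tilde B_s,\qquad h:=y+K*u^B.
\end{equation}
Jensen's inequality and (E1) also give, for any functional $F$ of $N$ with $\tE F^+<\infty$,
\begin{equation}\label{gibbs}
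-\ln E[e^{-F}]\leq\tfrac12\|u\|^2+\tE F.
\end{equation}
The \emph{cost} of a scenario is
$$
I_T:=\tE\int_0^T\ell(\theta_t,u_t)\,dt,\qquad \ell(\theta,u):=\tfrac12|u|^2+\tfrac a2|\theta+\Pi u|^2.
$$
Note that $\ell$ is a positive definite quadratic form. By \eqref{em} and the lognormality of $V$, we have $\sup_tE|\theta_t|^2<\infty$. The scenario $u=0$ therefore costs at most $CT$.

The next lemma is a version of the usual duality \cite{ks}. We include a proof that needs no martingale measure.

\begin{lemma}\label{dual}
The infimum of $I_T$ over all scenarios equals $a\,\cC_T$.
\end{lemma}
\begin{proof}
Take a scenario of finite cost. Put $b:=\theta+\Pi u$ and $Z_t:=\exp(\int_0^t\langle b,\Pi\,d\tilde N\rangle+\frac12\int_0^t|b|^2ds)$. For every $\psi$, the ratio $X^\psi/Z$ is a positive local martingale. Hence $\tE\ln X^\psi_T\leq\tE\ln Z_T=\|b\|^2/2$, and \eqref{gibbs} gives $a\,\cC_T(\psi)\leq I_T$. In particular $0\leq\cC_T\leq CT$.

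For the converse, fix $\eps\in(0,1)$. Let $\mathcal K$ be the convex set of bounded $\mathcal F_T$-measurable $\xi\geq\eps$ that are dominated by some $X^\psi_T$. Let $\mathcal R$ be the set of probabilities $R$ on $\mathcal F_T$ with $\cH(R|P)\leq a\,\cC_T-a\ln\eps$. Their densities form a convex, weakly compact subset of $L^1$. The function
$$
\Phi(\xi,R):=\cH(R|P)+aE_R\ln\xi
$$
is concave in $\xi$, and convex and lower semicontinuous in $R$. For $dR/dP$ proportional to $\xi^{-a}$ it equals $-\ln E\xi^{-a}\leq a\,\cC_T$, and this $R$ belongs to $\mathcal R$. Fan's minimax theorem \cite{fan} therefore provides one $R\in\mathcal R$ with $\Phi(\xi,R)\leq a\,\cC_T$ for all $\xi\in\mathcal K$.

By (E2), $R$ defines a scenario with $\|u\|^2/2\leq\cH(R|P)$. Let $\psi$ equal $b$ until $\int|b|^2dt$ reaches $k$, and zero afterwards. Take $\xi=(\eps+(1-\eps)X_T^\psi)\wedge k'$. Letting $k'\to\infty$ and then $k\to\infty$, we get $I_T+a\ln(1-\eps)\leq a\,\cC_T$. Finally let $\eps\to0$.
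\end{proof}

A drift of small average energy can move the level of $Y$ only slowly.

\begin{lemma}\label{osc}
Fix $n\geq1$. In any scenario, let $O_j$ be the oscillation of $K*u^B$ on $[j,j+n]$. Then $\sum_{0\leq j\leq T-n}\tE O_j^2\leq C_n\|u\|^2$. If $c=0$, the same holds with $\sup|K*u^B|$ in place of the oscillation.
\end{lemma}
\begin{proof}
Let $x_i$ be the norm of $u$ in $L^2[i,i+1]$. We have $K\in L^2$ and $|K'(t)|\leq Ct^{-1-\kappa}$ for $t\geq1$. The Cauchy--Schwarz inequality thus gives
$$
O_j\leq C_n\sum_{i<j+n}(1+|j-i|)^{-1-\kappa}x_i.
$$
If $c=0$, the same bound holds for the supremum. Apply Young's convolution inequality.
\end{proof}

Entropy alone does not bound $V$, but under mean reversion the cost does.

\begin{lemma}\label{vsq}
Let $\lambda>0$ and $T\geq1$. In any scenario, $\tE\int_0^{T-1}V_t^2dt\leq C(1+\|\theta\|^2+\|u\|^2)$, where $C$ does not depend on $T$, on $\gamma$ or on the scenario.
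\end{lemma}
\begin{proof}
With $b=\theta+\Pi u$, equation \eqref{em} becomes
\begin{equation}\label{em2}
dM_t=\lambda(\beta V_t^2-V_tb_t)\,dt-\lambda V_t\Pi\,d\tilde N_t.
\end{equation}
Let $\phi(t):=(1\wedge(T-t))^2$ and $Z:=\int_0^T\phi V^2dt$. Apply the product rule to $\phi\langle\beta,M\rangle$, and use $|\phi'|\leq2\sqrt\phi$ and $|M|=V|\theta|$. This gives, pathwise,
$$
\lambda|\beta|^2Z\leq C+C\sqrt Z\Big(\int_0^T(|\theta|^2+|b|^2)\,dt\Big)^{1/2}+U_T,
$$
where $U$ is a continuous local martingale with $U_0=0$ and $[U]_T\leq\lambda^2|\beta|^2Z$. The variable $\zeta:=\sup_t(U_t-[U]_t/(2\lambda))$ satisfies $\tilde P(\zeta>x)\leq e^{-x/\lambda}$, and $U_T\leq\zeta+\lambda|\beta|^2Z/2$. Hence $Z\leq C(1+\zeta+\int_0^T(|\theta|^2+|b|^2)\,dt)$. Take expectations.
\end{proof}

\subsection{Gluing scenarios}

\begin{proposition}\label{glue}
Let $c=0$. Let $\cC^\circ_T$ be the value for a second choice of the curve $y$ and of the initial prices. Then
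$$
\limsup_{T\to\infty}\cC_T/T\leq\liminf_{T\to\infty}\cC_T^\circ/T.
$$
\end{proposition}
\begin{proof}
Fix $\eps\in(0,1/4)$. Since $\cC_T^\circ$ is non-decreasing in $T$, the lower limit is attained along integers $T=n+1$. For such a large $n$, Lemma \ref{dual} gives a scenario on $[0,n+1]$ for the second market with cost $I^\circ\leq a\,\cC^\circ_{n+1}+1\leq Cn$. We mark its processes by $\circ$.

\emph{Step 1: choosing a window.} For $0\leq j<n$ put
$$
\omega_j(t):=\int_j^{(j+1)\wedge t}K(t-r)\,dB^\circ_r,\qquad t\geq j,
$$
so that $Y^\circ_t=y^\circ(t)+\sum_{j\leq t}\omega_j(t)$ for $t<n$. Let $D_j'$ be the least number such that
$$
|\omega_j(t)|+1_{\{t\geq j+2\}}|\omega_j'(t)|\leq D_j'(1+t-j)^{-1-\kappa}\quad\mbox{for all }t\geq j.
$$
For $t\geq j+2$, integration by parts bounds the left side by $C(1+t-j)^{-1-\kappa}$ times the oscillation of $B^\circ$ on $[j,j+1]$. On $[j,j+2]$, the process $\omega_j$ is a continuous Gaussian process plus a term bounded by $\sigma(\int_j^{j+1}|u^\circ|^2dt)^{1/2}$. Hence $\tE D_j'\leq C(1+\tE\int_j^{j+1}|u^\circ|^2dt)$. Define
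$$
D_j:=D_j'+\int_j^{j+1}(|\theta^\circ|^2+|u^\circ|^2)\,dt
+1_{\{\lambda>0\}}\Big(\int_j^{j+1}(V^\circ)^2dt+\sup_{[j,j+1]}|M^\circ|\Big),
$$
and $D_j:=0$ for all other integers $j$. By \eqref{em2}, the identity $|M|=V|\theta|$ and Doob's inequality,
$$
\tE\sup_{[j,j+1]}|M^\circ|\leq C\tE\int_j^{j+1}\big(1+(V^\circ)^2+|\theta^\circ|^2+|u^\circ|^2\big)\,dt.
$$
Together with Lemma \ref{vsq}, this gives $\sum_j\tE D_j\leq Cn$.

Call $j$ \emph{good} if $\sum_{|i-j|\leq k}D_i\leq Q(2k+1)$ for all $k\geq0$. By the Hardy--Littlewood maximal inequality, at most $3Q^{-1}\sum_iD_i$ indices are not good. We can therefore fix $Q$, independently of $n$, such that the expected number of these indices is at most $\eps^2n/4$. There are then deterministic integers $s\in[1,\eps n]$ and $s'\in[(1-\eps)n,n-1]$ for which
$$
\Gamma:=\{s\mbox{ and }s'\mbox{ are good}\}
$$
has probability at least $1-\eps$. Put $l:=s'-s$. Below, constants $C_Q$ may depend on $Q$ but not on $n$.

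\emph{Step 2: concatenation.} Condition the scenario on $\Gamma$. This change of measure has entropy at most $\ln2$. By (E2), the drift of $N^\circ$ becomes $u^\circ+u'$, where $u'$ has expected energy at most $2\ln2$.

Take independent copies of the conditioned scenario, and cut $\mR_+$ into blocks of length $l$. On the $k$th block, let $B$ have the increments that $B^\circ$ has on $[s,s']$ in the $k$th copy. Let $W$ have the increments of $W^\circ$ plus $(I-\rho\rho^*)^{-1/2}v_t\,dt$, where $v$ is an adapted process to be chosen. Thus $d\oW=d\oW^\circ+v\,dt$. At each time, the filtration contains the earlier copies and the current copy up to the corresponding time. This defines a scenario for the first market on every finite horizon.

Fix a block, and shift time so that both the block and the window $[s,s']$ become $[0,l]$. Let $z:=Y-Y^\circ$. The contributions of the current increments of $B$ cancel. Hence $z$ consists of shifts of $y$ and $y^\circ$, of the functions $\omega_j$ from the windows used earlier, and of those with $j<s$ from the current copy. In each of these two families, the $k$ most recent numbers $D_j$ have sum at most $3Qk$, for every $k$, because $s$ and $s'$ are good. Summation by parts gives the sure bound
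\begin{equation}\label{env}
|z_t|+1_{\{t\geq1\}}|z_t'|\leq\chi(t),\qquad 0\leq t\leq l.
\end{equation}
Here $\chi$ is a bounded, non-increasing function with $\chi(\infty)=0$. It depends on $Q$, $y$ and $y^\circ$, but not on $n$ or on the block. In the same way, $|Y|+|Y^\circ|\leq C_Q$ on $[0,2]$.

\emph{Step 3: rescaling the prices.} If $\lambda=0$, take $v=0$. Then $\theta=e^{-z}\theta^\circ$.

Let $\lambda>0$, and suppose inductively that $|M_0|\leq C_Q$ at the start of the block. On $[0,1]$ take $v=0$. Since $V$ is bounded there, \eqref{em} gives $\tE\sup_{[0,1]}|M|^2\leq C_Q$. For $t\geq1$ put $\Delta:=M-e^zM^\circ$ and
$$
v:=\beta V^\circ(e^z-1)-z'\theta^\circ/\lambda+\hat v.
$$
As $V=e^zV^\circ$, the stochastic integrals cancel in the equation for $\Delta$, and \eqref{em} yields
$$
d\Delta_t=-\lambda(\Delta_t+V_t\hat v_t)\,dt.
$$
Choose $\hat v_t:=(1-\lambda(2-t))\Delta_1/(\lambda V_t)$ on $[1,2]$ and $\hat v_t:=0$ afterwards. Then $\Delta_t=(2-t)^+\Delta_1$, so $\theta=\theta^\circ$ on $[2,l]$. At the end of the block $|M_l|=e^{z_l}|M_l^\circ|$. This is bounded by a constant depending only on $Q$ and $\chi$, which continues the induction.

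In both cases, \eqref{env} shows that the glued scenario satisfies, on each block,
\begin{align*}
\tE\int_0^l(|\theta-\theta^\circ|^2+|u-u^\circ|^2)\,dt
&\leq C_Q\Big(1+\tE\sum_{j<l}\chi^2(j)D_{s+j}\Big)\\
&\leq C_Q\Big(1+\sum_{j<n}\chi^2(j)\Big)=o(n).
\end{align*}
The second inequality follows by summation by parts, since $s$ is good. Moreover $\ell\geq0$, so the conditioned mean of $\int_0^l\ell(\theta^\circ,u^\circ)\,dt$ is at most $I^\circ/(1-\eps)$. By the triangle inequality for $\sqrt\ell$, each block costs at most $I^\circ/(1-\eps)+o(n)$. Lemma \ref{dual} now gives
$$
\limsup_{T\to\infty}\frac{a\,\cC_T}T\leq\frac{I^\circ/(1-\eps)+o(n)}{(1-2\eps)n}.
$$
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $\be$ be the first unit vector of $\mR^{1+d}$, so that $\Pi\be=\rho$. Under long memory, the level of $Y$ can be prescribed by Abel inversion. For $c>0$ and $\varphi\in C^1(\mR_+)$ put
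$$
\mathcal D\varphi(t):=A\Big(\varphi(0)t^{-\delta}+\int_0^t(t-r)^{-\delta}\varphi'(r)\,dr\Big).
$$
This function is locally square-integrable. From
\begin{equation}\label{beta}
\int_s^t(t-r)^{\delta-1}(r-s)^{-\delta}\,dr=\frac{\pi}{\sin\pi\delta}=\frac1{Ac}
\end{equation}
we get $K*\mathcal D\varphi=\varphi+K_1*\mathcal D\varphi$. Consequently,
\begin{equation}\label{abel}
\mbox{if }\mathcal D\varphi(t)\to0,\mbox{ then }K*\mathcal D\varphi-\varphi\mbox{ is bounded and tends to }0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{jump}]
\emph{Upper bound.} If $c=0$, take $m=0$ and $u=0$. If $c>0$, take any $m$ and $u_t=Amt^{-\delta}\be$. In both cases $u_t\to0$, and by \eqref{abel} the function $h$ in \eqref{split} is deterministic, bounded and tends to $m$. Solving \eqref{em} gives
\begin{equation}\label{voc}
M_t=e^{-\lambda(t-s)}M_s+\lambda\int_s^te^{-\lambda(t-r)}\big(\beta V_r^2\,dr-V_r\Pi u_r\,dr-V_r\Pi\,d\tilde N_r\big).
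\end{equation}
Take $s=0$. All moments of $V$ and $1/V$ are bounded in time, so dominated convergence yields
\begin{equation}\label{level}
\tE|\theta_t|^2\to2g(m),\qquad t\to\infty.
\end{equation}
Hence $I_T/T\to a\,g(m)$, and $\Lambda^+(\gamma)\leq g_*$ by Lemma \ref{dual}.

\emph{Lower bound.} We may assume $g_*>0$. Suppose that $\liminf_{\gamma\downarrow1}\Lambda^-(\gamma)<g_*$. Then there are $a_i\to0$, $T_i\to\infty$ and scenarios with $I_{T_i}/(a_iT_i)\to g'<g_*$. It follows that $\|u\|^2/T_i\to0$ and $\limsup_i\|\theta\|^2/(2T_i)\leq g'$.

Let $t$ be uniform on $[0,T_i]$ and independent of the scenario. Fix $n$ and put $m:=h(t-n)$, discarding the event $\{t<n\}$ of vanishing probability. By Lemma \ref{osc}, the oscillation of $h$ on $[t-n,t]$ tends to $0$ in probability as $i\to\infty$. So does $\int_{t-n}^t|u|^2dr$, and so does $m$ if $c=0$.

If $\lambda=0$, then $c=0$, and $\theta_t$ converges in law to $Me^{-\oG_0}$. Fatou's lemma gives $g'\geq g(0)$, a contradiction.

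Let $\lambda>0$. The variables $\theta_{t-n}$ are tight. By Lemma \ref{vsq}, so are $V_{t-n}$ and $e^m=V_{t-n}e^{-G_{t-n}}$. As $i\to\infty$, the tail bounds are uniform in $n$. From \eqref{voc} with $s=t-n$,
\begin{align*}
\theta_t={}&e^{-\lambda n}\theta_{t-n}e^{G_{t-n}-G_t}\\
&+\lambda e^{-G_t}\int_{t-n}^te^{-\lambda(t-r)}\big(\beta e^me^{2G_r}\,dr-e^{G_r}\Pi\,d\tilde N_r\big)+o(1)
\end{align*}
in probability, as $i\to\infty$. The first term is small when $n$ is large. In the second, replace $G_r$ by $\int_{t-n}^rK(r-r')\,d\tilde B_{r'}$. The difference of these two has variance at most $\int_{r-t+n}^\infty K^2$, so the resulting error is also small when $n$ is large. After the replacement, the second term reads $\Theta_0^n+e^m\Theta_1^n$. Here $(\Theta_0^n,\Theta_1^n)$ is independent of $m$, and its law tends to that of $(\Theta_0,\Theta_1)$ as $n\to\infty$.

Along a diagonal subsequence, $\theta_t$ thus converges in law to $\Theta_0+w\Theta_1$. The variable $w\geq0$ is independent of $(\Theta_0,\Theta_1)$, and $w=1$ if $c=0$. Fatou's lemma gives $g'\geq g_*$, again a contradiction.

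Finally, Lemma \ref{dual} shows that $a\,\cC_T$ is non-decreasing in $a$. So $g_*>0$ implies $\Lambda^-(\gamma)>0$ for every $\gamma>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Proposition \ref{glue} shows that the limit exists and does not depend on the initial data. Theorem \ref{jump} shows that it lies in $(0,g(0)]$.

To get a single portfolio we spread the capital over many strategies, as in \cite{cover}. Choose $\psi^n$ vanishing after time $n$, with $\cC_n(\psi^n)\geq\cC_n-1$. Let the weights $w_n$ be proportional to $n^{-3}$, with sum $1$. Each $Z^n:=X^{\psi^n}/X^\theta$ is a positive local martingale and an integral with respect to $\oW$. Each of $\sup Z^n$ and $[Z^n]_\infty^{1/2}$ therefore exceeds $n^{3/2}$ with probability at most $2n^{-3/2}$. By the Borel--Cantelli lemma, $\sum w_nZ^n$ converges uniformly, and the series of integrands converges in $L^2(dt)$. Hence $\sum w_nX^{\psi^n}$ is the wealth of a portfolio $\psi$. For $n\leq T<n+1$ we have $\cC_T(\psi)\geq\cC_n-1+\ln w_n$, which proves the claim.
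\end{proof}

From now on $c>0$. For $w>0$ put $\bar u_w:=\mathcal D\varphi$ with $\varphi:=-\ln(wf)$. Since $t\varphi'(t)\to\delta$, we have $\bar u_w(t)\sim A\delta t^{-\delta}\ln t$. Together with \eqref{abel}, this gives
\begin{equation}\label{push}
\bar u_w(t)\sim f(t),\qquad e^{-K*\bar u_w(t)}\sim wf(t),\qquad t\to\infty.
\end{equation}
A drift of size $f$ thus brings $1/V$ down to the order of $f$. The next lemma says that no cheaper drift can do so, and that the fluctuations of $Y$ survive the operation.

\begin{lemma}\label{rigid}
For each $T$, let a scenario on $[0,T]$ be given, with $\|u\|^2+\|1/V\|^2=O(\cE_T)$. Then, as $T\to\infty$,
\begin{align}
\tE\int_0^Tf(t)u^B_t\,dt&\geq(1-o(1))\,\cE_T,\label{r1}\\
\tE\int_0^T\frac{f(t)}{V_t}\,dt&\leq e^{-\sigma^2/2}\,\cE_T^{1/2}\,\|1/V\|+o(\cE_T).\label{r2}
\end{align}
\end{lemma}
\begin{proof}
Let $\bar u(t):=\tE u_t^B$. By \eqref{split} and Jensen's inequality, the norms of $\bar u$ and of $e^{-K*\bar u}$ in $L^2[0,T]$ are $O(\cE_T^{1/2})$.

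Fix $x\in(0,1]$ and put $r:=xT$. The probability density $p(t):=(1-\delta)r^{\delta-1}(r-t)^{-\delta}$ on $(0,r)$ has $L^2$ norm $Cr^{-1/2}$. The inequalities of Jensen and Cauchy--Schwarz give
$$
\int_0^rp\,(K*\bar u)\,dt\geq-\ln\int_0^rp\,e^{-K*\bar u}\,dt\geq-\ln\big(C\sqrt{\cE_T/r}\big)=(\delta-o(1))\ln T.
$$
The kernel $K_1$ contributes $O(\sqrt{\cE_T/r})=o(1)$ to the left side. By \eqref{beta}, the kernel $ct^{\delta-1}$ contributes $(1-\delta)r^{\delta-1}A^{-1}\int_0^r\bar u\,dt$.

The functions $x\mapsto\bar u(xT)/(A\delta T^{-\delta}\ln T)$ are bounded in $L^2(0,1)$. We have just shown that each of their weak limit points $\hat u$ satisfies
$$
\int_0^x\hat u(t)\,dt\geq\int_0^xt^{-\delta}\,dt,\qquad 0<x\leq1.
$$
Since $t^{-\delta}$ is a positive mixture of the indicators of the intervals $(0,x)$, it follows that $\int_0^1t^{-\delta}\hat u(t)\,dt\geq\int_0^1t^{-2\delta}dt$. Rescaled in the same way, $f$ converges to $t^{-\delta}$ strongly in $L^2(0,1)$. This proves \eqref{r1}.

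For \eqref{r2}, cut $[0,T]$ into intervals $J$ of a fixed integer length $n$. The remainder at the end contributes $o(\cE_T)$. Put $f_J:=\max_Jf$ and
$$
r_J(Y):=\Big(\int_Je^{-Y}dt\Big)^2\Big/\Big(n\int_Je^{-2Y}dt\Big)\in(0,1].
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_J\tE\int_J\frac fV\,dt\leq\|1/V\|\Big(\sum_Jnf_J^2\,\tE r_J(Y)\Big)^{1/2}.
\end{equation}
If the oscillation of $h$ on $J$ is at most $\eps$, then $r_J(Y)\leq e^{2\eps}r_J(G)$. Since $\|u\|^2=o(T)$ and $y(t)\to0$, Lemma \ref{osc} shows that the expected proportion of the other intervals tends to $0$. Their expected weight in \eqref{cs} is then $o(\cE_T)$, because the rescaled functions $f^2$ are uniformly integrable on $(0,1)$.

Furthermore $\sum_Jnf_J^2\sim\cE_T$, and $\tE r_J(G)\to Er_{[0,n]}(\oG)$ as $J$ moves to infinity. By the ergodic theorem, the last quantity tends to $(Ee^{-\oG_0})^2/Ee^{-2\oG_0}=e^{-\sigma^2}$ as $n\to\infty$. Let $T\to\infty$, then $\eps\to0$ and $n\to\infty$.
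\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
We start with two identities, both obtained by completing squares. For $\eta\in\mR$, $\theta\in\mR^d$, $u\in\mR^{1+d}$ and $\psi:=(\theta+\eta\rho)/\gamma$, put
$$
\ell_\psi:=\tfrac12|u|^2+a\langle\psi,\theta+\Pi u\rangle-\tfrac a2|\psi|^2.
$$
Then
\begin{align}
\ell_\psi&=\eta u^B-\tfrac12\eta^2+\tfrac a{2\gamma}|\theta+\eta\rho|^2+\tfrac12|u-\eta\be+a\Pi^*\psi|^2,\label{id1}\\
\ell(\theta,u)&=\ell_\psi+\tfrac a2|\theta+\Pi u-\psi|^2.\label{id2}
\end{align}
The last terms of \eqref{id1} and \eqref{id2} both vanish at $u=\eta\be-a\Pi^*\psi$. We also note that $1/q=1-a\varrho/\gamma$.

\emph{Upper bound.} Put $\xi:=e^{-\oG_0}$ and $w_*:=\rho_-E\xi/(|M|E\xi^2)$, and define $\Psi(x):=(\rho+w_*xM)/\gamma$. Since $(E\xi)^2/E\xi^2=e^{-\sigma^2}$,
$$
\gamma\langle\rho,E\Psi(\xi)\rangle=\gamma^2E|\Psi(\xi)|^2=\varrho.
$$
Applying \eqref{id1} and \eqref{id2} with $\eta=1$, we get
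\begin{equation}\label{saddle}
E\,\ell\big(w_*\xi M,\ \be-a\Pi^*\Psi(\xi)\big)=\frac1q-\frac12+\frac{a\varrho}{2\gamma}=\frac1{2q}.
\end{equation}

We build a scenario that locally looks like this pair, multiplied by $\eta(t):=qf(t)$. Take $\tilde B$ two-sided, and let $\oG$ now be formed from $\tilde B$. Given $\eps>0$, choose $l<\infty$ and a Lipschitz function $\phi$ such that the stationary process
$$
\xi_t:=\phi\Big(\int_{t-l}^tK(t-s)\,d\tilde B_s\Big)
$$
has mean $E\xi$ and lies within $\eps$ of $e^{-\oG_t}$ in $L^2$. For $w>0$ define
$$
u_t:=(\bar u_w(t)-f(t))\,\be+\eta(t)\big(\be-a\Pi^*\Psi(\xi_t)\big).
$$
Then $u^B=\bar u_w+\tilde u$, where $\tilde u_t$ is a constant multiple of $f(t)(\xi_t-E\xi)$.

The variable $K*\tilde u(t)$ is centred. As a function of $\tilde B$, it is Lipschitz along Cameron--Martin directions, with constant at most
$$
C\int_0^l|K(s)|\,ds\ \Big(\int_0^tK^2(s)f^2(t-s)\,ds\Big)^{1/2}.
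$$
This bound is bounded in $t$ and tends to $0$ as $t\to\infty$. By Gaussian concentration, $e^{-K*\tilde u(t)}$ is bounded in every $L^p$ and tends to $1$ there. Using \eqref{split} and \eqref{push}, we conclude that
$$
\frac{(\theta_t,u_t)}{\eta(t)}-\Big(\frac wq\,e^{-\oG_t}M,\ \be-a\Pi^*\Psi(\xi_t)\Big)\to0\quad\mbox{in }L^2.
$$
Hence $I_T/\int_0^T\eta^2dt$ converges as $T\to\infty$. Its limit tends to \eqref{saddle} as $\eps\to0$ and $w\to qw_*$. Lemma \ref{dual} yields
\begin{equation}\label{up}
a\,\cC_T\leq(q/2+o(1))\,\cE_T.
\end{equation}

\emph{Lower bound.} Write $\psi:=\psi^\star$ and $X:=X^\psi_T$. Substituting $\theta=\gamma\psi-\eta\rho$ in the formula for $X$, we find
$$
X^{-2a}\leq\exp\Big(-2a\int_0^T\langle\psi,d\oW\rangle-2a^2\int_0^T|\psi|^2dt+a\int_0^T\eta^2dt\Big),
$$
so $E[X^{-2a}]<\infty$. Let $R$ have density proportional to $X^{-a}$. This density is in $L^2$. Hence $R$ has finite entropy and defines a scenario by (E2), and in this scenario $\|\theta\|,\|\psi\|<\infty$. By (E2) and \eqref{id1},
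\begin{align}
a\,\cC_T(\psi)&=\cH(R|P)+aE_R\ln X\ \geq\ \tE\int_0^T\ell_\psi\,dt\nonumber\\
&=q\,\tE\int_0^Tfu^B\,dt-\frac{q^2}2\cE_T+\frac a{2\gamma}\|\theta+\eta\rho\|^2+\frac12\|u-\eta\be+a\Pi^*\psi\|^2.\label{low}
\end{align}
Let $Z$ be the sum of the last two terms. Then $\|u\|+\|\theta\|\leq C(\sqrt Z+\sqrt{\cE_T})$. So \eqref{up} and \eqref{low} imply $Z\leq C\cE_T+C\sqrt{Z\cE_T}$, whence $Z=O(\cE_T)$. Since $\theta=M/V$, Lemma \ref{rigid} applies. By \eqref{r2},
\begin{align*}
\|\theta+\eta\rho\|^2&\geq\|\theta\|^2-2\rho_-e^{-\sigma^2/2}q\,\cE_T^{1/2}\|\theta\|+|\rho|^2q^2\cE_T-o(\cE_T)\\
&\geq(\varrho q^2-o(1))\,\cE_T.
\end{align*}
Insert this and \eqref{r1} in \eqref{low}, and drop the last term there. We obtain
$$
\frac{a\,\cC_T(\psi^\star)}{\cE_T}\geq q-\frac{q^2}2\Big(1-\frac{a\varrho}\gamma\Big)-o(1)=\frac q2-o(1),
$$
which matches \eqref{up}.

\emph{The myopic portfolio.} In the scenario $u=\bar u_w\be$, \eqref{push} gives $\|u\|^2\sim\cE_T$ and $\|\theta\|^2\leq Cw^2\cE_T$ for large $T$, with $C$ independent of $w$. Also $\tE\ln X_T^{\theta/\gamma}\leq\|\theta\|(\|\theta\|+\|u\|)$. Use \eqref{gibbs} and let $w\to0$ to get $\limsup_Ta\,\cC_T(\theta/\gamma)/\cE_T\leq1/2$. Finally, $\varrho\geq(1-e^{-\sigma^2})|\rho|^2$, so $q>1$ if $\rho\neq0$.
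\end{proof}

\begin{proof}[Proof of Corollary \ref{iv}]
We may assume $\Sigma>0$. In any scenario with $\|V\|<\infty$,
$$
\ln S_T=\int_0^T\Sigma V\,\Pi\,d\tilde N+\int_0^T\big(\Sigma V\,\Pi u-\tfrac12\Sigma^2V^2\big)\,dt .
$$
We claim that
\begin{equation}\label{half}
-\ln E[S_T\wedge1]\sim\cE_T/2.
\end{equation}

Take $u=-\bar u_w\be$. By \eqref{push}, $\|u\|^2\sim\cE_T$ and $\|V\|^2\leq Cw^2\cE_T$ for large $T$. Hence $\tE|\ln S_T|\leq C(w+w^2)\cE_T+o(\cE_T)$. Apply \eqref{gibbs} to $F=(\ln S_T)^-$ and let $w\to0$. This gives the upper bound in \eqref{half}.

For the lower bound, let $0<p<1/2$, so that $S_T\wedge1\leq S_T^p$ and $E[S_T^{2p}]\leq1$. The measure with density proportional to $S_T^p$ defines a scenario with $\|V\|<\infty$. As in \eqref{low},
$$
-\ln E[S_T^p]\geq\tfrac12\|u\|^2-p\,\tE\ln S_T\geq(\tfrac12-p)\|u\|^2+\tfrac p4\Sigma^2\|V\|^2.
$$
The left side is $O(\cE_T)$ by the upper bound. So Lemma \ref{rigid} applies, with $(B,y)$ replaced by $(-B,-y)$. By \eqref{r1} and the Cauchy--Schwarz inequality, $\|u\|^2\geq(1-o(1))\cE_T$. Letting $p\to0$ proves \eqref{half}.

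The put with strike $k$ costs $k-E[S_T\wedge k]$, and $S_T\wedge k$ is within constant factors of $S_T\wedge1$. In the Black--Scholes model with total variance $v$, one has $-\ln E[S_T\wedge k]\sim v/8$ as $v\to\infty$, see \cite{tehranchi}. Therefore $T\sigma_{\rm imp}^2(T)\sim4\cE_T$, which is the assertion.
\end{proof}

\end{document}
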